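\documentclass[reprint,amsmath,amssymb,aps,longbibliography]{revtex4-1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Energy diffusion and heating times in chaotic systems under rapid driving of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy of a rapidly driven chaotic Hamiltonian system is expected to obey a Fokker-Planck equation. We prove that it does, for analytic systems whose undriven dynamics are uniformly hyperbolic and exponentially mixing. The drive may have any fixed strength, and the error is exponentially small in the frequency $\omega$ over exponentially long times. The diffusion coefficient is a dressed power spectrum, constructed from a convergent series. When the undriven spectrum decays at a definite exponential rate, it gives the correct exponent for all but a vanishing fraction of driving strengths, though not in general the correct prefactor. For rays in a modulated medium on a hyperbolic surface we obtain matching upper and lower bounds on the heating time, which is $e^{\pi\omega+o(\omega)}$.
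\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A rapidly oscillating field can hold an isolated system for a very long time in a state resembling thermal equilibrium. This phenomenon, prethermalization, underlies much of the effort to engineer states of matter by periodic driving \cite{review}. The lifetime of such a state is set by the slow leakage of energy from the drive.

For classical chaotic systems, Hodson and Jarzynski argued that this leakage is diffusive \cite{HJ}. They proposed a Fokker-Planck equation whose coefficients are fixed by a power spectrum of the undriven system, and later applied it to billiards \cite{HJ2}. Their argument is heuristic. It postulates the Markov property, and it neglects corrections of order a power of $\omega^{-1}$ in a quantity that is exponentially small. Mori \cite{Mori22}, Ikeda and Polkovnikov \cite{IP}, and Claassen \cite{Claassen} went beyond the undriven spectrum by applying the golden rule relative to a dressed Hamiltonian, but without bounds on the error.

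Rigorous results cover only parts of the problem. Averaging theorems \cite{Neishtadt,Treschev} and their many-body counterparts \cite{MKS,ADHH,Mori18} show that heating is at least exponentially slow. They do not show that it occurs, or by what law. Diffusion limits have been proved for weakly perturbed hyperbolic systems by Dolgopyat \cite{Dolg05} and by Dolgopyat and Liverani \cite{DL}, but there the coupling tends to zero while the fast dynamics are held fixed.

In this paper we prove energy diffusion at fixed driving strength and high frequency, with hypotheses on the undriven dynamics only. We bound the difference between the true energy distribution and the solution of a Fokker-Planck equation. We also bound the diffusion coefficient from below, which shows that the equation remains accurate over the times on which it predicts heating. In an explicit model these results determine the exponent of the heating time. To our knowledge, neither a diffusion law nor a sharp heating exponent has previously been proved for a chaotic Hamiltonian system in this limit.

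Section~\ref{setup} lists our assumptions. Section~\ref{diffusion} introduces the dressed Hamiltonian and states the main result. Section~\ref{absorption} concerns the size of the absorption rate, Sec.~\ref{example} treats motion on a hyperbolic surface, and Sec.~\ref{conclusion} discusses what remains open. The proofs are in the Appendix.

\section{Setup}
\label{setup}

We consider a system with $N\ge2$ degrees of freedom, phase space point $z=(\mathbf q,\mathbf p)$, and Hamiltonian
\begin{equation}
\label{H}
H(z,t)=H_0(z)+\lambda V(z)\cos\omega t .
\end{equation}
Observables evolve by $dF/dt=\{F,H\}$, and time is dimensionless. The driving strength obeys $|\lambda|\le\lambda_0$, where $\lambda_0$ is fixed but arbitrary. We write $X_0$ and $\phi^0_t$ for the vector field and flow of $H_0$, and $\langle\cdot\rangle^0_E$ for the microcanonical average on the shell $H_0=E$.

We make three assumptions for $E$ in a compact interval $J$.

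(i) \emph{Analyticity.} The region $H_0^{-1}(J)$ is compact, and its shells are connected and contain no fixed points. Both $H_0$ and $V$ are real analytic near it.

(ii) \emph{Hyperbolicity.} The flow on each shell is Anosov. That is, the tangent space of the shell splits continuously and invariantly as $\mathcal E^u\oplus\mathcal E^s\oplus\mathbb RX_0$, with exponential contraction at a rate $\chi>0$ on $\mathcal E^s$ forward in time and on $\mathcal E^u$ backward in time.

(iii) \emph{Mixing.} There are $C,\gamma_0>0$ such that
\begin{equation}
\label{mix0}
|\langle G\cdot F\circ\phi^0_t\rangle^0_E|\le Ce^{-\gamma_0|t|}\|G\|_{C^1}\|F\|_{C^1}
\end{equation}
whenever $\langle F\rangle^0_E=0$.

Assumptions (ii) and (iii) hold for free motion on any compact manifold of negative curvature, in any dimension \cite{Dolg98,Liverani}.

Let $\dot V=\{V,H_0\}$. The undriven correlation function and power spectrum are
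\begin{align}
\mathcal C(t;E)&=\langle\dot V\circ\phi^0_t\cdot\dot V\rangle^0_E,\nonumber\\
S(\omega;E)&=\int_{-\infty}^{\infty}dt\,e^{i\omega t}\,\mathcal C(t;E).
\end{align}
The diffusion coefficient proposed in \cite{HJ} is $\lambda^2S/2$. By (i) and (iii), $\mathcal C$ is analytic and decays exponentially in a strip around the real axis. Hence there is an $\alpha>0$ with
\begin{equation}
\label{alpha}
S(\omega;E)\le Ce^{-2\alpha\omega}\qquad(\omega\ge0,\ E\in J).
\end{equation}
We fix any such $\alpha$ and any $s\in[\alpha/2,\alpha)$, and we put
\begin{equation}
\epsilon=e^{-s\omega}.
\end{equation}
The results are strongest when $s$ is close to the best possible $\alpha$.

Finally, let $I$ be an open interval whose closure lies in the interior of $J$. Initial conditions are drawn from a fixed smooth density with compact support in $H_0^{-1}(I)$, which need not be microcanonical. All statements below hold for sufficiently large $\omega$. The letter $C$ denotes constants that are independent of $\omega$, $t$ and $\lambda$.

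\section{Energy diffusion}
\label{diffusion}

\subsection{Dressed Hamiltonian}

We first make the drive weak by an exact change of variables. We use Treschev's method of continuous averaging \cite{Treschev}, whose quantum form for a monochromatic drive appears in \cite{Claassen}.

Let a function $\Gamma_\sigma(z,t)$ generate a family of canonical transformations labeled by $\sigma$. The transformed Hamiltonian obeys
\begin{equation}
\label{zc}
\partial_\sigma H_\sigma=\partial_t\Gamma_\sigma-\{H_\sigma,\Gamma_\sigma\}.
\end{equation}
With the choice
\begin{align}
H_\sigma&=K_\sigma+\tfrac{\lambda}{2}e^{-\omega\sigma}\left(W_\sigma e^{i\omega t}+W^*_\sigma e^{-i\omega t}\right),\nonumber\\
\Gamma_\sigma&=\tfrac{i\lambda}{2}e^{-\omega\sigma}\left(W_\sigma e^{i\omega t}-W^*_\sigma e^{-i\omega t}\right),
\end{align}
no higher harmonics arise, and \eqref{zc} becomes
\begin{align}
\partial_\sigma W_\sigma&=i\{W_\sigma,K_\sigma\},\nonumber\\
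\partial_\sigma K_\sigma&=\tfrac{i\lambda^2}{2}e^{-2\omega\sigma}\{W_\sigma,W^*_\sigma\},
\label{flow}
\end{align}
with $K_0=H_0$ and $W_0=V$.

In Section~\ref{A:dress} of the Appendix we solve \eqref{flow} by a convergent series up to $\sigma=s$. Writing $K=K_s$ and $W=W_s$, the Hamiltonian in the new variables is exactly
\begin{equation}
\label{dressed}
K+\epsilon U_t,\qquad U_t=\lambda\,\mathrm{Re}\,(We^{i\omega t}).
\end{equation}
Here $K=H_0+O(\omega^{-2})$ and $W=O(1)$, and the change of variables is within $O(\omega^{-1})$ of the identity. We call the value of $K$ along a trajectory the \emph{dressed energy} $\tilde E(t)$. It differs from $H_0(z_t)$ by $O(\omega^{-1})$.

From now on $\phi_t$, $\langle\cdot\rangle_E$ and $\Sigma(E)$ denote the flow, microcanonical average and density of states of $K$.

\subsection{Drift and diffusion coefficients}

With $\dot W=\{W,K\}$, we define the dressed correlation function and spectrum by
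\begin{align}
\tilde{\mathcal C}(t;E)&=\langle\dot W\circ\phi_t\cdot\dot W^*\rangle_E,\nonumber\\
\tilde S(\omega;E)&=\epsilon^2\int_{-\omega}^{\omega}dt\,e^{i\omega t}\,\tilde{\mathcal C}(t;E).
\label{Stilde}
\end{align}
The diffusion and drift coefficients are
\begin{equation}
\label{g}
g_2=\frac{\lambda^2}{2}\tilde S+\epsilon^2e^{-\kappa_0\omega},\qquad
g_1=\frac{1}{2\Sigma}\frac{\partial}{\partial E}(g_2\Sigma).
\end{equation}
The second term in $g_2$ is of the size of our error, and serves only to make $g_2$ strictly positive. The exponent is $\kappa_0=c_*\min(1,\alpha)$, where $c_*>0$ depends only on $H_0$ and $J$ and may be kept when $J$ is narrowed. In particular $\kappa_0$ does not depend on $s$ or $\lambda_0$. We also set $\kappa=\kappa_0/200$.

Let $\eta(E,t)$ solve the corresponding Fokker-Planck equation
\begin{equation}
\label{fp}
\frac{\partial\eta}{\partial t}=\frac12\frac{\partial}{\partial E}\left[g_2\Sigma\frac{\partial}{\partial E}\left(\frac{\eta}{\Sigma}\right)\right]
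\end{equation}
on $I$, with absorbing ends, starting from the distribution of $\tilde E(0)$. Let $p(t)=1-\int_I\eta\,dE$ be the absorbed probability. Then for every interval $I'\subset I$, the exact dynamics of \eqref{H} satisfy
\begin{gather}
\left|\mathrm{Prob}[\tilde E(t)\in I']-\int_{I'}\eta(E,t)\,dE\right|\le2e^{-\kappa\omega}+p(t)\nonumber\\
\text{for all}\quad0\le t\le e^{(2s+\kappa)\omega}.
\label{main}
\end{gather}
Moreover, the probability is at least $\int_{I'}\eta\,dE-e^{-\kappa\omega}$, whatever the value of $p(t)$.

The bound \eqref{main} is our main result. The term $p(t)$ is present because nothing has been assumed about the dynamics outside $J$. Since $\kappa$ is independent of $s$, we may choose $2s+\kappa>2\alpha$. The range of validity then exceeds $e^{2\alpha\omega}$ by an exponentially large factor.

The proof, given in Sections~\ref{A:dress}--\ref{A:compare} of the Appendix, has to overcome two obstacles. First, the driven ensemble must keep forgetting its past over exponentially long times. This follows because its density stays smooth along unstable directions, while Liouville's theorem controls its $L^2$ norm.

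Second, we need mixing for $K$, but have assumed it only for $H_0$. We cannot appeal to stability under perturbation: the theorem of \cite{Tsujii}, for instance, excludes geodesic flows. Instead we use the fact that analytic observables have negligible weight at frequencies above $\omega^{4/3}$. At lower frequencies, a perturbation of size $\omega^{-2}$ is too weak to disturb the mixing.

\section{Energy absorption and prethermalization}
\label{absorption}

\subsection{Energy absorption}

The definition \eqref{Stilde} immediately gives
\begin{equation}
\label{upper}
|\tilde S(\omega;E)|\le C\omega e^{-2s\omega}.
\end{equation}
To conclude that energy is actually exchanged, we need a bound in the other direction. Suppose that at some $E\in I$ the undriven spectrum nearly saturates \eqref{alpha}, in the sense that
\begin{equation}
\label{sat}
S(\omega;E)\ge e^{-(2s+\kappa)\omega}
\end{equation}
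for large $\omega$, or along a sequence of frequencies. In Section~\ref{A:lower} of the Appendix we prove that, for every $\delta>0$,
\begin{equation}
\label{lower}
\tilde S(\omega;E)\ge e^{-\delta\omega}S(\omega;E),
\end{equation}
except for a set of $\lambda\in[-\lambda_0,\lambda_0]$ whose Lebesgue measure tends to zero as $\omega\to\infty$. The reason is that $\tilde S$ is analytic in $\lambda$ on an arbitrarily large disk, and reduces to $S$ at its center.

Thus the undriven spectrum gives the exponential order of $g_2$, even for strong driving. It cannot give the prefactor in general. To see this, take $V=H_0+V_1$ and $0<\lambda<1$, and let $S_1$ be the spectrum of $\dot V_1$. The formula of \cite{HJ} predicts $g_2=\lambda^2S_1(\omega)/2$. In the time $t'=t+(\lambda/\omega)\sin\omega t$, the same trajectories are generated by
\begin{equation}
H_0+\frac{\lambda V_1\cos\omega t}{1+\lambda\cos\omega t}=H_0+\lambda V_1\sum_{n\ge1}b_n\cos n\omega t',
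\end{equation}
where the first coefficient involves a Bessel function:
\begin{equation}
b_1=\frac1\pi\int_0^{2\pi}\!d\theta\,\cos\theta\,\cos(\theta+\lambda\sin\theta)=\frac{2J_1(\lambda)}{\lambda}.
\end{equation}
Applied to each harmonic, the same formula now predicts $g_2=\lambda^2\sum_nb_n^2S_1(n\omega)/2$. For the spectra of Sec.~\ref{example}, the ratio of the two predictions tends to $b_1^2<1$. Since $t'-t$ is bounded, they cannot both be right.

\subsection{Prethermalization}

The dressed energy changes at a rate of at most $C\epsilon$. Averaging alone \cite{Treschev} therefore guarantees approximate conservation of energy up to times $e^{(\alpha-\delta)\omega}$, for any $\delta>0$.

For ensembles, \eqref{main} doubles this exponent. Both $g_1$ and $g_2$ are at most $\omega^C\epsilon^2$, by \eqref{dE} below. Hence, at every driving strength, the energy distribution is asymptotically unchanged up to times $e^{(2\alpha-\delta)\omega}$. Meanwhile, by \eqref{equi}, analytic observables relax to their microcanonical values for $K$ within a time of order $\ln\omega$. The next section shows that the exponent $2\alpha$ cannot be improved.

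\section{Motion on a hyperbolic surface}
\label{example}

Consider a compact surface of curvature $-1$. Let $v(\mathbf q)$ be a real, nonconstant eigenfunction of the Laplacian with unit mean square. We write its eigenvalue as $-\nu(1-\nu)$, with $0<\mathrm{Re}\,\nu<1$.

The average of $v$ over a circle of radius $t$ is $\varphi(t)$ times its value at the center, where \cite{Helgason}
\begin{align}
\varphi(t)&=\frac1\pi\int_0^\pi d\theta\,(\cosh t-\cos\theta\sinh t)^{-\nu}\nonumber\\
&=\frac1\pi\int_{-\infty}^\infty dy\,[\cosh(t-y)]^{-\nu}[\cosh y]^{\nu-1}.
\end{align}
The second line follows on setting $\cos\theta=\tanh y$. Thus $\varphi$ is the autocorrelation function of $v$ along geodesics of unit speed. It is a convolution, so its Fourier transform is a product of two beta integrals:
\begin{align}
\hat\varphi(\omega)&=\frac{\sin\pi\nu}{2\pi^2}\prod_\pm\Gamma\!\left(\frac{\nu\pm i\omega}{2}\right)\Gamma\!\left(\frac{1-\nu\pm i\omega}{2}\right)\nonumber\\
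&\simeq4\sin(\pi\nu)\,\omega^{-1}e^{-\pi\omega}.
\end{align}
Note that $\sin\pi\nu>0$. For a finite sum of eigenfunctions the spectra add, and what follows applies with a different constant.

For a particle in an oscillating potential, $H_0=|\mathbf p|^2/2$ and $V=v$, we obtain
\begin{equation}
S\simeq4\sin(\pi\nu)\,\omega\,e^{-\pi\omega/\sqrt{2E}}.
\end{equation}
In a sufficiently narrow window around any $E>0$, we can therefore choose $s$ so that all of our hypotheses hold, including \eqref{sat}.

We can say more for rays in a medium whose wave speed is modulated:
\begin{equation}
H=[1+\lambda v(\mathbf q)\cos\omega t]\,|\mathbf p| .
\end{equation}
Now $S\simeq4\sin(\pi\nu)E^2\omega e^{-\pi\omega}$, so every $\alpha<\pi/2$ is allowed on every window. Poisson brackets preserve homogeneity of degree one in $\mathbf p$, so $K$ and $W$ are homogeneous. It follows that $\Sigma\propto E$ and $\lambda^2\tilde S/2=DE^2$, with $D$ independent of $E$. Without the last term of $g_2$, Eq.~\eqref{fp} describes Brownian motion of $\ln E$, with mean displacement $Dt$ and variance $Dt$.

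Given $n$, choose $I$ so wide that this Brownian motion leaves it before $Dt=n$ with probability less than $1/n$. Then choose $\alpha$ and $s$ with $\pi-2s<\min(\kappa/2,1/n)$. Outside a set of $\lambda$ of vanishing measure, \eqref{upper} and \eqref{lower} give
\begin{equation}
e^{-(\pi+\delta)\omega}\le D\le C\omega e^{-2s\omega}
\end{equation}
for any $\delta>0$. The last term of $g_2$ is then negligible, and $t=n/D$ lies in the range allowed by \eqref{main}.

Letting $n$ grow slowly with $\omega$, we reach the following conclusion. Outside a set of driving strengths of vanishing measure, the distribution of $\ln|\mathbf p|$ at time $\tau/D$ converges to its initial distribution convolved with a Gaussian of mean $\tau$ and variance $\tau$. The convergence is uniform for bounded $\tau$, and $\omega^{-1}\ln D\to-\pi$. In particular, the time needed to double the median energy is
\begin{equation}
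t_{\rm heat}=e^{\pi\omega+o(\omega)}.
\end{equation}

\section{Conclusion}
\label{conclusion}

We have derived a Fokker-Planck equation from Hamilton's equations, for rapid driving of fixed strength and with an exponentially small error. The form of the equation and the relation between drift and diffusion are those proposed in \cite{HJ}. The diffusion coefficient is of the dressed kind proposed in \cite{Mori22,IP,Claassen}. What is new is the proof that this equation governs the dynamics, together with a lower bound on its coefficient and, in the example, a sharp heating exponent.

The theory has clear limits. Assumptions (i) and (ii) exclude billiards and systems with regular islands. Our constants are not uniform in $N$, so we make no claim about the thermodynamic limit. We have treated only monochromatic driving.

Two questions remain within the present setting. The first is whether \eqref{Stilde} has a closed asymptotic form, which would require an analysis of \eqref{flow} near its singularities in $\sigma$. The second concerns the driving strengths excluded from \eqref{lower}. If $\tilde S$ vanishes there at some energy, the drive itself creates a barrier to heating, and processes of higher order than those kept here would decide how quickly it is crossed.

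\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\setcounter{subsection}{0}

\section*{Appendix}

Here we prove \eqref{main} and then \eqref{lower}. The rates $\Lambda,\gamma,\gamma_1,\gamma_2$ depend only on $H_0$ and $J$. We abbreviate $\ell=\omega^{4/3}$.

We repeatedly use the two-constants theorem \cite{Ransford}. Let $f$ be holomorphic and bounded by $M$ on $|\tau|<r$, and bounded by $m\le M$ on the real diameter. Then
\begin{equation}
\label{two}
|f(\tau)|\le m\,(M/m)^{C|\tau|/r}\qquad(|\tau|\le r/2).
\end{equation}
Replace $m$ by $\max(m,Me^{-y})$ and apply Cauchy's estimate on $|\tau|=r/y$. For any $y\ge2$ this gives
\begin{equation}
\label{bern}
|f^{(k)}(0)|\le C_k(y/r)^k(m+Me^{-y}).
\end{equation}

\subsection{Construction of $K$ and $W$}
\label{A:dress}

Let $\Omega=H_0^{-1}(J')$, where the compact interval $J'$ lies in the interior of $J$ and contains $\bar I$ in its interior. Let $\Omega_r$ be the complex $r$-neighborhood of $\Omega$. With $LF=\{F,H_0\}$, define
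\begin{equation}
\|F\|_{y,r}=\sum_{n\ge0}\frac{y^n}{n!}\sup_{\Omega_r}\left(|L^nF|+|\nabla L^nF|\right).
\end{equation}
The binomial theorem, the Jacobi identity and Cauchy's estimate give, for $0\le\sigma\le y$ and $r<r'$,
\begin{align}
\|e^{\pm i\sigma L}F\|_{y-\sigma,r}&\le\|F\|_{y,r},\nonumber\\
\|\{F,G\}\|_{y,r}&\le\frac{C}{r'-r}\|F\|_{y,r'}\|G\|_{y,r'}.
\label{scale}
\end{align}

Fix $s_1\in(s,\alpha)$. We claim that $\|V\|_{s_1,r_0}<\infty$ for some $r_0>0$. For $n\ge1$, \eqref{alpha} implies
\begin{equation}
\langle(L^nV)^2\rangle^0_E=\int\frac{d\omega'}{2\pi}\,\omega'^{\,2n-2}S(\omega';E)\le C\left(\frac{n!}{\alpha^n}\right)^2 .
\end{equation}
So the functions $\alpha^nL^nV/n!$ are bounded in $L^2$ on $H_0^{-1}(J)$. By analyticity of the flow, they are at most $C^{n+1}$ on a fixed complex neighborhood. Interpolating between $L^2$ and a high Sobolev norm bounds them by $C_\delta e^{\delta n}$ at real points, for any $\delta>0$. By \eqref{two}, they are then bounded by $C_\delta e^{2\delta n}$ on a thin complex neighborhood of $\Omega$. This proves the claim.

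Now let $\lambda$ be complex, with $|\lambda|\le R$ for any fixed $R$, and treat $W^*$ as an independent unknown. With $k_\sigma=K_\sigma-H_0$, Eq.~\eqref{flow} reads
\begin{align}
W_\sigma&=e^{i\sigma L}V+i\int_0^\sigma d\sigma'\,e^{i(\sigma-\sigma')L}\{W_{\sigma'},k_{\sigma'}\},\nonumber\\
k_\sigma&=\frac{i\lambda^2}{2}\int_0^\sigma d\sigma'\,e^{-2\omega\sigma'}\{W_{\sigma'},W^*_{\sigma'}\}.
\label{inteq}
\end{align}
The equation for $W^*$ is the first of these with $i\to-i$.

We follow the usual Cauchy-Kovalevskaya argument \cite{Nishida}. For the unknown $u=(W,W^*,\omega^{1/2}k)$, each bracket in \eqref{inteq} has a coefficient bounded by
\begin{equation}
m(\sigma)=\omega^{-1/2}+R^2\omega^{1/2}e^{-2\omega\sigma}.
\end{equation}
Its integral $M(\sigma)=\int_0^\sigma m$ is $O(\omega^{-1/2})$. Iterate \eqref{inteq}, and let $u^{(n)}$ collect the terms with $n$ integrations. Then
\begin{equation}
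\|u^{(n)}_\sigma\|_{s_1-\sigma,r}\le c_n\left[\frac{M(\sigma)}{r_0-r}\right]^n,\quad c_n=C\!\!\sum_{j+l=n-1}\!\!c_jc_l .
\end{equation}
This follows by induction from \eqref{scale} with $r'=r+(r_0-r)/n$. The resulting factor $n$ is canceled by $\int mM^{n-1}=M^n/n$.

The recursion is that of the Catalan numbers, so $c_n\le C^{n+1}$. For large $\omega$ the series converges on $\Omega_{r_0/2}$ for all $\sigma\le s$. Its sum is uniformly bounded and holomorphic in $\lambda$. For real $\lambda$ and $z$, $k$ is real and $W^*$ is the conjugate of $W$.

On a slightly smaller domain $\partial_\sigma W$ and $\partial_\sigma W^*$ are bounded. Since $W_0=W_0^*$, we have $\{W_\sigma,W^*_\sigma\}=O(\sigma)$, and \eqref{inteq} gives $k=O(\omega^{-2})$. Finally, $\Gamma_\sigma=O(e^{-\omega\sigma})$ generates a total displacement $O(\omega^{-1})$. All these bounds hold on a fixed complex neighborhood, and hence for every derivative.

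\subsection{Analyticity of correlation functions}
\label{A:analytic}

Let each of $F_1,F_2$ be $\dot W$ or $\dot W^*$, and let $E_0$ be an energy near $\bar I$. We show that
\begin{equation}
\label{holo}
|\langle F_1\circ\phi_t\cdot F_2\rangle_E|\le Ce^{\Lambda|t|}\qquad(|t|\le\omega),
\end{equation}
with the correlation function continued holomorphically to $|\lambda|\le R$ and $|E-E_0|\le\omega^{-2}$. The rate $\Lambda$ does not depend on $R$. Complex trajectories generally leave the domain of analyticity long before time $\omega$, so we change variables to trajectories that shadow real ones \cite{KH}.

Identify the shell $K=E$ with $Y=H_0^{-1}(E_0)$ along an analytic transverse vector field. The flow of $K$ then has a generator $X=X_0+O(\omega^{-2})$ and a normalized invariant volume form $\mu$. Both are holomorphic in the parameters and on a complex neighborhood of $Y$.

It suffices to take $t>0$. Put $n=\lceil t\rceil$, and for $x\in Y$ put $x_j=\phi^0_{jt/n}(x)$. Using an analytic metric, we seek points $y_j=\exp_{x_j}v_j$, with complex $v_j\perp X_0$, and complex times $\tau_j$ such that
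\begin{equation}
\label{shadow}
y_{j+1}=\phi_{t/n+\tau_j}(y_j)\qquad(0\le j<n).
\end{equation}
We require $v_0\in\hat{\mathcal E}^u$ and $v_n\in\hat{\mathcal E}^s$. These are the complexifications of fixed smooth bundles that closely approximate the projections of $\mathcal E^u$ and $\mathcal E^s$ onto $X_0^\perp$.

The linearization of \eqref{shadow} about the undriven orbit has an inverse that is bounded in the supremum norm, uniformly in $n$. Indeed, for the exact bundles one sums the stable components forward and the unstable components backward, and reads $\tau_j$ from the component along $X_0$. Passing to the smooth bundles is a small perturbation.

The contraction principle now gives a solution with $v_j,\tau_j=O(\omega^{-2})$. It is holomorphic in the parameters, real when they are real, and smooth in $x$. The equations depend on $x$ only through the $x_j$, whose derivatives grow at an exponential rate fixed by $H_0$. Differentiating \eqref{shadow} bounds $\partial y_0/\partial x$ at the same rate.

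For real parameters, $x\mapsto y_0$ is a map of $Y$ of degree one. With $\tau=\sum_j\tau_j$, it follows that
\begin{equation}
\langle F_1\circ\phi_t\cdot F_2\rangle_E=\int_YF_1(\phi_{-\tau}y_n)\,F_2(y_0)\;y_0^*\mu .
\end{equation}
Since $\tau=O(\omega^{-1})$, the right side is also defined and holomorphic for complex parameters. The bound on $\partial y_0/\partial x$ gives \eqref{holo}.

\subsection{Directional smoothness}
\label{A:cones}

The estimates of this section use Sobolev norms adapted to cones, an idea taken from \cite{BT,FS}. They hold both in the full phase space and on a single shell, uniformly in its energy. In the full phase space, the densities and observables have compact support inside $\Omega$, which we may therefore regard as part of a closed manifold. We write $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|_k$ for the Sobolev norm of order $k$.

On a shell, put $\mathcal E^{cs}=\mathcal E^s\oplus\mathbb RX_0$. In the full phase space, put $\mathcal E^{cs}=\mathcal E^s\oplus\mathcal E^c$, where the plane $\mathcal E^c$ is the symplectic complement of $\mathcal E^u\oplus\mathcal E^s$. The flow preserves $X_0$ and $dH_0$, so it acts on $\mathcal E^c$ by shears, which accumulate at most linearly in time.

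For a covector $\xi$, let $\xi_u$ and $\xi_{cs}$ be its restrictions to $\mathcal E^u$ and $\mathcal E^{cs}$, and let $\vartheta(\xi)=|\xi_u|/|\xi_{cs}|$. Define its image $\xi'$ after a time $t_0\ge1$ by $\xi'\circ D\phi^0_{t_0}=\xi$. With $c$ denoting constants independent of $t_0$, we have $|\xi'_u|\le ce^{-\chi t_0}|\xi_u|$ and $|\xi_{cs}|\le ct_0|\xi'_{cs}|$. For large $t_0$ it follows that
\begin{align}
\vartheta(\xi')\ge1&\ \Rightarrow\ \vartheta(\xi)>6,\quad|\xi'|\le ce^{-\chi t_0}|\xi|,\label{coneu}\\
\vartheta(\xi)\le6&\ \Rightarrow\ \vartheta(\xi')<1,\quad|\xi|\le ct_0|\xi'|.\label{cones}
\end{align}
On a shell, the last inequality improves to
\begin{equation}
\label{coneshell}
|\xi|\le ce^{-\chi t_0}|\xi'|+c|\xi'(X_0)| .
\end{equation}
For fixed $t_0$ and large $\omega$, these statements persist for any map $\Phi$ within $O(\omega^{-2})$ of $\phi^0_{t_0}$ in every $C^k$. This includes the evolution over a time $t_0$ under $K$ or under \eqref{dressed}.

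Choose self-adjoint pseudodifferential operators $A_1,A_2,A_3$ of order zero, with $A_j$ microlocally equal to $1$ near $\{\vartheta\le2j-1\}$ and to $0$ near $\{\vartheta\ge2j\}$. We use three standard facts \cite{Hormander}, which hold uniformly for bounded families:
\begin{itemize}
\item Conjugating an operator by a diffeomorphism transports its principal symbol and its microsupport.
\item A product of operators with disjoint microsupports is smoothing.
\item If operators $Q,Q_j$ of equal order have principal symbols with $|q|^2<\sum_j|q_j|^2$, then $\|QF\|_0^2\le\sum_j\|Q_jF\|_0^2+C\|F\|^2_{-2}$ (G{\aa}rding's inequality).
\end{itemize}

Let $\theta$ be a smooth weight with $0\le\theta\le1$ and bounded derivatives. For large $t_0$,
\begin{align}
\|(1-A_2)(\theta\,G\circ\Phi^{-1})\|_2&\le\tfrac12\|(1-A_2)G\|_2+C\|G\|_0,\label{LY1}\\
\|A_3(F\circ\Phi)\|_2&\le ct_0^2\|A_3F\|_2+C\|F\|_0 .\label{LY2}
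\end{align}
For \eqref{LY1}, the first conclusion of \eqref{coneu} lets us replace $G$ by $(1-A_2)G$ on the left, up to a smoothing term. The second conclusion supplies the bound on the symbol. Eq.~\eqref{LY2} follows from \eqref{cones} in the same way.

Define
\begin{equation}
\|G\|_+=\|G\|_0+\|(1-A_2)G\|_2 .
\end{equation}
If the maps $\Phi$ preserve volume, the operation in \eqref{LY1} does not increase $\|G\|_0$. Hence $\|G\|_+$ grows by at most a constant factor under any number of such operations. Splitting $G=A_2G+(1-A_2)G$, we also have
\begin{equation}
\label{pair}
|(G,F)|\le\|G\|_+\left(\|A_2F\|_0+\|F\|_{-2}\right).
\end{equation}

Let $F_t$ stand for $F\circ\phi_t$ in the full phase space, or for $F\circ\phi^0_t$ on a shell. For any $\beta>0$, iterating \eqref{LY2} with sufficiently large $t_0$ gives
\begin{equation}
\label{subexp}
\|A_3F_t\|_2\le Ce^{\beta t}\|F\|_2 .
\end{equation}

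These bounds extend decay of correlations from smooth densities to rough ones. Suppose that $\|F\|_{C^2}\le M$, and that at a given $t\ge0$ we have $|(G,F_t)|\le Me^{-\gamma t}\|G\|_{C^2}$ for all $G$. Then for any differential operator $Z$ of order at most one,
\begin{equation}
\label{upgrade}
|(G,ZF_t)|\le CMe^{-\gamma t/(2N+10)}\|G\|_+ .
\end{equation}

To prove this, let $\Pi_\delta$ be a self-adjoint smooth cutoff to wave numbers below $1/\delta$. The operators $\delta^{-1}(1-\Pi_\delta)$ form a bounded family of order one. By \eqref{pair} and \eqref{subexp},
\begin{align}
|(G,(1-\Pi_\delta)ZF_t)|&\le C\delta\|G\|_+(\|A_3F_t\|_2+\|F_t\|_0)\nonumber\\
&\le CM\delta e^{\beta t}\|G\|_+ .
\end{align}
For the remaining part we use the hypothesis and the Sobolev bound $\|Z^*\Pi_\delta G\|_{C^2}\le C\delta^{-N-4}\|G\|_0$. Taking $\delta=e^{-\gamma t/(N+5)}$ and $\beta=\gamma/(2N+10)$ gives \eqref{upgrade}.

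\subsection{Decay of dressed correlations}
\label{A:mix}

Fix a small $\tau_0\in(0,1]$, independent of $\omega$. If $\tau\mapsto F\circ\phi_\tau$ extends holomorphically to $|\tau|<\tau_0$, put
\begin{equation}
\tn F=\sup_{|\tau|<\tau_0}\|F\circ\phi_\tau\|_{C^2}.
\end{equation}
We show that, if $\langle F\rangle_E=0$, then for all $t\ge0$
\begin{equation}
\label{mixK}
|\langle G\cdot F\circ\phi_t\rangle_E|\le C\omega^{1/2}(e^{-\gamma t}+e^{-\ell})\|G\|_{C^2}\tn F .
\end{equation}

Identify the shell with $Y=H_0^{-1}(E)$ as in Section~\ref{A:analytic}, and use the undriven measure in the $L^2$ product. As in the perturbation theory of Keller and Liverani \cite{KL}, we work with a weak and a strong norm:
\begin{align}
|F|_{\rm w}&=\sup_{\|G\|_+\le1}|(G,F)|,\nonumber\\
|F|_{\rm s}&=\|A_3F\|_1+\|F\|_{-1}.
\end{align}
By \eqref{pair}, any operator $Z$ of order at most one obeys
\begin{equation}
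\label{ws}
|ZF|_{\rm w}\le C|F|_{\rm s}.
\end{equation}
If $Q$ has order zero and microsupport in $\{\vartheta\le2\}$, then $\|Q^*G\|_+\le C\|G\|_0$. Also $\|G\|_+\le C\|G\|_2$. Hence
\begin{equation}
\label{wlow}
\|QF\|_0+\|F\|_{-2}\le C|F|_{\rm w}.
\end{equation}

The argument that gave \eqref{LY1} and \eqref{LY2}, applied to \eqref{coneshell} and \eqref{coneu}, yields
\begin{align}
\|A_3(F\circ\Phi)\|_1\le{}&ce^{-\chi t_0}\|A_1F\|_1+c\|X_0A_1F\|_0\nonumber\\
&+C\|F\|_{-2},\nonumber\\
\|F\circ\Phi\|_{-1}\le{}&ce^{-\chi t_0}\|F\|_{-1}+C\|A_1F\|_0\nonumber\\
&+C\|F\|_{-2}.
\end{align}
For the second inequality we have split $F=A_1F+(1-A_1)F$. Now use \eqref{wlow} with $Q=A_1$ and $Q=[X_0,A_1]$, and use \eqref{ws} to replace $X_0$ by $X$. For a suitably large $t_0$, which we now fix, we obtain
\begin{equation}
\label{LY3}
|F\circ\Phi|_{\rm s}\le\tfrac14|F|_{\rm s}+C|F|_{\rm w}+C|XF|_{\rm w}.
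\end{equation}

Let $PF=F\circ\phi_{t_0}$ and $P_0F=F\circ\phi^0_{t_0}$. For some $\gamma_1\in(0,\gamma_0)$,
\begin{align}
|P_0^nF|_{\rm w}&\le C|F|_{\rm w},\label{P1}\\
|P_0^nF-\langle F\rangle^0_E|_{\rm w}&\le Ce^{-\gamma_1nt_0}|F|_{\rm s},\label{P2}\\
|(P-P_0)F|_{\rm w}&\le C\omega^{-2}|F|_{\rm s}.\label{P3}
\end{align}
Eq.~\eqref{P1} is dual to the bound on the growth of $\|G\|_+$.

For \eqref{P2}, the part $(1-\Pi_\delta)F$ contributes $C\delta|F|_{\rm s}$, by \eqref{ws} and \eqref{P1}. The part $\Pi_\delta F$ has $C^2$ norm at most $C\delta^{-N-3}|F|_{\rm s}$, and relaxes exponentially by \eqref{mix0} and \eqref{upgrade}. We choose $\delta$ to balance the two.

For \eqref{P3}, let $\Phi_y$ be the time-$t_0$ map of $X_0+y(X-X_0)$. Then $\partial_y(F\circ\Phi_y)=\omega^{-2}Z_y(F\circ\Phi_y)$ for a bounded family of vector fields $Z_y$. We integrate over $y\in[0,1]$ and use \eqref{ws} and \eqref{LY3}.

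Now let $\langle F\rangle_E=0$ and $\tn F=1$, and write $F_t=F\circ\phi_t$. The two invariant densities differ by $O(\omega^{-2})$ in $C^2$, so $|\langle F_t\rangle^0_E|\le C\omega^{-2}|F_t|_{\rm w}$. Let $t_1=nt_0$ be the least multiple of $t_0$ with $e^{-\gamma_1t_1}\le\omega^{-2}$. The identity $P^n=P_0^n+\sum_{j<n}P_0^{n-1-j}(P-P_0)P^j$ gives
\begin{equation}
\label{it1}
|F_{t+t_1}|_{\rm w}\le C\omega^{-2}\ln\omega\,\max_{0\le u\le t_1}|F_{t+u}|_{\rm s}.
\end{equation}

If $\|G\|_+\le1$, the function $\tau\mapsto(G,F_{t+\tau})$ is holomorphic and bounded by $1$ on $|\tau|<\tau_0$. Its derivative at zero is $(G,XF_t)$. Thus \eqref{bern} with $y=\ell$, together with \eqref{LY3}, gives for $t\ge1$
\begin{equation}
\label{it2}
|F_{t+t_0}|_{\rm s}\le\tfrac14|F_t|_{\rm s}+C\ell\left(\max_{|u|\le1}|F_{t+u}|_{\rm w}+e^{-\ell}\right).
\end{equation}

Put $\gamma=\min(\gamma_1/4,\,t_0^{-1}\ln2)$, so that $e^{\gamma t_0}\le2$ and $e^{\gamma t_1}\le2\omega^{1/2}$. Let $M_{\rm w}$ and $M_{\rm s}$ be the suprema of the two norms of $F_t/(e^{-\gamma t}+e^{-\ell})$ over any finite interval $[0,T]$. We have $|F_t|_{\rm w}\le1$ always, and $|F_t|_{\rm s}\le C$ for $t\le t_0+1$. Therefore \eqref{it1} and \eqref{it2} imply
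\begin{align}
M_{\rm w}&\le C\omega^{1/2}(1+\omega^{-2}\ln\omega\,M_{\rm s}),\nonumber\\
M_{\rm s}&\le C\omega^{4/3}(1+M_{\rm w}).
\end{align}
Since $\frac12-2+\frac43<0$, we conclude that $M_{\rm w}\le C\omega^{1/2}$ independently of $T$. This is \eqref{mixK}.

We record two consequences. First, apply \eqref{bern} in the variable $E$, with $y=(\Lambda+1)\omega$, using \eqref{holo} and \eqref{mixK}. For the functions $F_1,F_2$ of Section~\ref{A:analytic}, this gives
\begin{equation}
\label{dE}
|\partial_E^k\langle F_1\circ\phi_t\cdot F_2\rangle_E|\le\omega^Ce^{-\gamma|t|}\quad(k\le2,\ |t|\le\omega).
\end{equation}
In particular $\|g_2\|_{C^2}\le\omega^C\epsilon^2$.

Second, $\int_{-T}^T(1-|t|/T)e^{i\omega t}\tilde{\mathcal C}\,dt$ is a mean square, and hence nonnegative. Taking $T=e^\omega$ and using \eqref{mixK}, we find
\begin{equation}
\label{pos}
\tilde S\ge-C\omega^{1/2}\epsilon^2e^{-\gamma\omega}.
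\end{equation}
We will choose $\kappa_0<\gamma$, so that $g_2>0$.

\subsection{Calculation of $g_1$ and $g_2$}
\label{A:weak}

Let $I_1$ be a slight enlargement of $I$ inside $J'$. We evolve the initial density under \eqref{dressed}, and at integer times we multiply it by a smooth cutoff $\theta(K)\in[0,1]$. The cutoff equals $1$ near $\bar I_1$ and has support inside $J'$. This discards trajectories before they leave $\Omega$.

The resulting density $\rho_t$ is at most the true one. It is also at most $\sup\rho_0$, by Liouville's theorem. By \eqref{LY1}, $\|\rho_t\|_+\le C$ for all $t$.

Let $F$ be supported in $K^{-1}(I_1)$, where the cutoffs have no effect, and write $F_u=F\circ\phi_u$. Differentiating $(\rho_{t-u},F_u)$ with respect to $u$ gives the exact identity
\begin{equation}
\label{duhamel}
(\rho_t,F)=(\rho_{t-t'},F_{t'})+\epsilon\int_0^{t'}\!du\,(\rho_{t-u},\{F_u,U_{t-u}\}),
\end{equation}
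which we use with $t'=\min(t,\ell)$.

Suppose that $F$ has zero mean on every shell. Integrating \eqref{mixK} over energy and applying \eqref{upgrade}, we obtain
\begin{equation}
\label{memory}
|(\rho_t,ZF_u)|\le C\omega^{1/2}e^{-\gamma_2u}\tn F\qquad(0\le u\le\ell)
\end{equation}
for all $t\ge0$, where $\gamma_2=\gamma/(2N+10)$. This plays the part of the linear response estimates in \cite{Dolg04,Dolg05}. Inserting it into \eqref{duhamel} gives
\begin{equation}
\label{equi}
|(\rho_t,F)|\le C\omega^{1/2}(e^{-\gamma_2t}+\epsilon)\tn F .
\end{equation}

Let $f(E)$ be smooth, with compact support in $I_1$ and $\|f\|_{C^4}\le1$. With $\dot U_t=\{U_t,K\}$,
\begin{equation}
\label{rate}
\frac{d}{dt}(\rho_t,f(K))=\epsilon\,(\rho_t,B),\qquad B=-f'(K)\dot U_t .
\end{equation}
The times $t\le2\ell$ contribute $O(\epsilon\ell)$ to the integral of \eqref{rate}. For $t>2\ell$ we apply \eqref{duhamel} to $B$, which has zero mean on every shell. Put $u_0=\omega\min(1,\alpha/4\Lambda)$. By \eqref{memory}, the first term and the range $u>u_0$ together contribute $O(\omega^{1/2}\epsilon^2e^{-\gamma_2u_0})$ to \eqref{rate}.

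For $u\le u_0$, consider $G=\{B_u,U_{t-u}\}$. Since $\phi_\tau$ is canonical,
\begin{equation}
G\circ\phi_\tau=\{(B\circ\phi_\tau)\circ\phi_u,\,U_{t-u}\circ\phi_\tau\}.
\end{equation}
The factor $f'(K)$ does not depend on $\tau$, so this expression is holomorphic in $\tau$. We take $\Lambda$ large enough to bound the growth of $C^3$ norms under $\phi_u$. Then $\tn G\le Ce^{\Lambda u}\le C\epsilon^{-1/2}$. By \eqref{equi}, we may replace $G$ by its shell average, at a total cost $O(\omega^C\epsilon^{5/2})$ in \eqref{rate}.

Integration by parts against an arbitrary function of $K$ shows that $\Sigma\langle\{F,U\}\rangle_E=\partial_E(\Sigma\langle F\{K,U\}\rangle_E)$. Hence
\begin{equation}
\langle G\rangle_E=\frac1\Sigma\frac{\partial}{\partial E}\left(\Sigma f'\,\langle\dot U_t\circ\phi_u\cdot\dot U_{t-u}\rangle_E\right),
\end{equation}
where
\begin{align}
\langle\dot U_t\circ\phi_u\cdot\dot U_{t-u}\rangle_E={}&\tfrac{\lambda^2}{2}\,\mathrm{Re}\big[e^{i\omega u}\tilde{\mathcal C}(u;E)\nonumber\\
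&+e^{i\omega(2t-u)}\langle\dot W\circ\phi_u\cdot\dot W\rangle_E\big].
\label{split}
\end{align}

By \eqref{dE}, $\langle G\rangle_E$ has $C^1$ norm at most $\omega^Ce^{-\gamma u}$. Averages of functions of $K$ change at a rate $O(\epsilon)$, so we may replace $\rho_{t-u}$ by $\rho_t$ at a cost $O(\omega^C\epsilon^3)$. We may then extend the integral over $u$ from $u_0$ to $\omega$, at a cost $O(\omega^C\epsilon^2e^{-\gamma u_0})$.

The second term of \eqref{split} oscillates in $t$. After an integration by parts, it contributes $O(\omega^C\epsilon^2(1+\epsilon t))$ to the time integral of \eqref{rate}. Because $\tilde{\mathcal C}(-u)=\tilde{\mathcal C}(u)^*$, the first term, multiplied by $\epsilon^2$ and integrated over $u$, gives $\lambda^2\tilde S/4$.

Choose $\kappa_0<\min(\gamma_2u_0/\omega,\alpha/4)$, which can be done in the form stated below \eqref{g}. Collecting the errors, we obtain for all $t\ge0$ and any smooth $f$ supported in $I_1$
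\begin{align}
\mathcal R_t[f]&\equiv(\rho_t-\rho_0,f)-\int_0^tdt'\,(\rho_{t'},\mathcal Lf),\nonumber\\
|\mathcal R_t[f]|&\le Ce^{-\kappa_0\omega}(1+\epsilon^2t)\|f\|_{C^4}.
\label{weak}
\end{align}
Here functions of energy are evaluated at $K$, and
\begin{equation}
\mathcal Lf=\frac{1}{2\Sigma}(g_2\Sigma f')'=g_1f'+\tfrac12g_2f''.
\end{equation}
This is the weak form of \eqref{fp}.

\subsection{Comparison with the Fokker-Planck solution}
\label{A:compare}

To pass from \eqref{weak} to \eqref{main}, we test against a solution of the backward equation. Some care is needed because $g_2$ may be very small at some energies.

Use the variable $x=\int\Sigma\,dE$. Then $\mathcal Lf=(\mathcal Df')'$ with $\mathcal D=g_2\Sigma^2/2$, and $x$ has a bounded density under $\rho_t$. Let $d=\|\mathcal D\|_{C^2}\le\omega^C\epsilon^2$.

Choose a smooth $f_0$ supported in $I'$, with $0\le f_0\le1$ and $\|f_0\|_{C^2}\le Ce^{4\kappa\omega}$, equal to $1$ except within $e^{-2\kappa\omega}$ of the ends of $I'$. Let $f_t$ solve $\partial_tf=\mathcal Lf$ on $I$ with zero boundary values, and extend it by zero. It has three useful properties.
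\begin{itemize}
\item By the maximum principle, $0\le f_t\le1$ and $|\partial_tf|\le Cd\|f_0\|_{C^2}$. The flux $\mathcal Df_t'$ has derivative $\partial_tf$ in $I$ and vanishes somewhere there. Its total variation is therefore at most $Cd\|f_0\|_{C^2}$.
\item The function $q=f_t'$ solves $\partial_tq=(\mathcal Dq)''$ with zero current at the ends. Hence $\|f_t'\|_{L^1}\le\|f_0'\|_{L^1}$.
\item The flux jumps upward at both ends. So $\partial_tf\le\mathcal Lf$ holds across them, in the sense of distributions.
\end{itemize}

Let $f^h=\psi_h*f$, where $\psi_h\ge0$ is a mollifier of width $h$. Then $\partial_tf^h\le\mathcal Lf^h+r[f']$, where
\begin{equation}
r[q](x)=\partial_x\int dy\,[\mathcal D(y)-\mathcal D(x)]\,\psi_h(x-y)\,q(y).
\end{equation}
We may let the derivative act on the kernel, or first shift $y$ by $x$ so that it acts on $q$. In units with $d=1$, this gives the two bounds
\begin{align}
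\|r[q]\|_{L^1}&\le C\int(|\mathcal D'|+h)|q|,\nonumber\\
\|r[q]\|_{L^1}&\le Ch\|q\|_{BV}.
\end{align}
Since $\mathcal D\ge0$ on $I_1$, Taylor's formula gives $|\mathcal D'|\le C\sqrt{\mathcal D}$ on $I$. Write
\begin{equation}
f'=\frac{\delta f'}{\mathcal D+\delta}+\frac{\mathcal Df'}{\mathcal D+\delta},
\end{equation}
and apply the first bound to the first term and the second bound to the second. The result is $C(\sqrt\delta+h\delta^{-2})\|f_0\|_{C^2}$. Taking $\delta=h^{2/5}$ and restoring $d$,
\begin{equation}
\|r[f']\|_{L^1}\le Cd\,h^{1/5}\|f_0\|_{C^2}.
\end{equation}

We now use the time-dependent test function $\zeta_t=f^h_{T-t}$, where $\epsilon^2T\le e^{\kappa\omega}$. Integration by parts in time gives
\begin{align}
(\rho_T,\zeta_T)-(\rho_0,\zeta_0)={}&\int_0^Tdt\,(\rho_t,\mathcal L\zeta_t+\partial_t\zeta_t)\nonumber\\
&+\mathcal R_T[\zeta_T]-\int_0^Tdt\,\mathcal R_t[\partial_t\zeta_t].
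\end{align}
Take $h=e^{-40\kappa\omega}$. The first term on the right is at least $-CTd\,h^{1/5}\|f_0\|_{C^2}\ge-\omega^Ce^{-3\kappa\omega}$. By \eqref{weak}, the other two have magnitude at most $\omega^Ch^{-4}e^{(6\kappa-\kappa_0)\omega}=\omega^Ce^{-34\kappa\omega}$. Removing the mollifier on the left costs $Ch\|f_0'\|_{L^1}$.

Finally, $(\rho_0,f_T)=\int f_0\,\eta(E,T)\,dE$ by duality, and $\eta/\Sigma$ is bounded. Since $(\rho_T,f_0)\le\mathrm{Prob}[\tilde E(T)\in I']$, we obtain
\begin{equation}
\mathrm{Prob}[\tilde E(T)\in I']\ge\int_{I'}\eta(E,T)\,dE-e^{-\kappa\omega}.
\end{equation}
The same inequality for the components of $I\setminus I'$, of which there are at most two, gives the upper bound. This establishes \eqref{main}.

\subsection{Lower bound on $g_2$}
\label{A:lower}

Put $F(\lambda)=\epsilon^{-2}\tilde S$. At $\lambda=0$ we have $K=H_0$ and $W=e^{isL}V$, so $\tilde{\mathcal C}(t)=\mathcal C(t+2is)$. By \eqref{mix0}, $\mathcal C(t+2i\sigma)$ decays as $e^{-\gamma_0|t|}$, uniformly for $0\le\sigma\le s$. Shifting the contour gives
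\begin{equation}
F(0)=\epsilon^{-2}S+O(e^{-\gamma_0\omega}).
\end{equation}
Under \eqref{sat}, the error is negligible compared with the first term.

By \eqref{holo}, $F$ is holomorphic on $|\lambda|\le R$ and bounded there by $M=C\omega e^{\Lambda\omega}$. The function $u=\ln(M/|F|)$ is therefore nonnegative, and $u(0)\le(\Lambda+1)\omega$ for large $\omega$. Let $\lambda_j$ be the zeros of $F$ with $|\lambda_j|<\sqrt R$. Dividing out their Blaschke factors, we write
\begin{equation}
u=u_*+\sum_ju_j,\qquad u_j(\lambda)=\ln\left|\frac{R^2-\bar\lambda_j\lambda}{R(\lambda-\lambda_j)}\right|.
\end{equation}
Here $u_*$ is harmonic on $|\lambda|<\sqrt R$, and nonnegative by the maximum principle. Since $u_j(0)\ge\frac12\ln R$, there are at most $2u(0)/\ln R$ zeros $\lambda_j$.

Take $\sqrt R\ge2\lambda_0+2$ and $|\lambda|\le\lambda_0$. Harnack's inequality gives $u_*(\lambda)-u_*(0)\le4\lambda_0R^{-1/2}u(0)$. For each zero,
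\begin{equation}
u_j(\lambda)-u_j(0)\le\ln2+\ln\left(1+\frac{\lambda_0}{|\lambda-\lambda_j|}\right),
\end{equation}
and the integral of the right side over $[-\lambda_0,\lambda_0]$ is bounded independently of $\lambda_j$. Consequently
\begin{equation}
\limsup_{\omega\to\infty}\frac1\omega\int_{-\lambda_0}^{\lambda_0}d\lambda\,\ln^+\left|\frac{F(0)}{F(\lambda)}\right|\le\frac{c'}{\ln R},
\end{equation}
where $c'$ depends only on $\lambda_0$ and $\Lambda$. Since $R$ is arbitrary, the left side vanishes.

By Markov's inequality, $|\tilde S|\ge e^{-\delta\omega}S$ outside a set of $\lambda$ of vanishing measure. It suffices to consider $\delta<\gamma-\kappa$. Then \eqref{sat} and \eqref{pos} exclude a negative sign, which proves \eqref{lower}.

\end{document}
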